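\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\title[Finite models and negative $K$-theory]{Finite models for stable categories of maximal Cohen-Macaulay modules and negative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cS{\mathcal S}\def\cC{\mathcal C}
\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cQ{\mathcal Q}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cB{\mathcal B}\def\cV{\mathcal V}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\PP{\mathbb P}\def\AA{\mathbb A}
\def\one{\mathbf 1}
\def\MCM{\underline{\operatorname{MCM}}}
\def\Perf{\operatorname{Perf}}\def\Spec{\operatorname{Spec}}
\def\End{\operatorname{End}}\def\RHom{\operatorname{RHom}}\def\REnd{\operatorname{REnd}}
\def\sHom{\mathcal H\!\mathit{om}}\def\sEnd{\mathcal E\!\mathit{nd}}
\def\cone{\operatorname{cone}}\def\fib{\operatorname{fib}}\def\coh{\operatorname{coh}}
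\def\Gl{\operatorname{Gl}}\def\Ac{\operatorname{Ac}}\def\Nil{\operatorname{Nil}}
\def\id{\operatorname{id}}\def\Tot{\operatorname{Tot}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\theoremstyle{definition}
\newtheorem{examples}[lemmas]{Example}
\begin{document}
\begin{abstract}
De Thanhoffer de V\"olcsey and Van den Bergh described the stable category of maximal Cohen-Macaulay modules over an isolated Gorenstein singularity $R$ by a finite DG-quiver in degrees $\le 0$, starting from a non-commutative crepant resolution. We show that such a description forces $K_j(R[t])=0$ for $j<0$. This condition is also sufficient as soon as $R$ has a resolution whose exceptional strata have full exceptional collections.
\end{abstract}
\maketitle

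\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. Let $R$ be a complete local Gorenstein $k$-algebra of dimension $n\ge 2$, with residue field $k$ and an isolated singularity. We say that $\MCM(R)$ has a \emph{finite model} if there is an equivalence of DG-categories over $k$
\[
\MCM(R)\cong \Perf(\Gamma)/\langle (S_i)_i\rangle ,
\]
where the $S_i$ are the simple $\Gamma$-modules and
\begin{itemize}
\item $\Gamma=(T_lV,d)$ is a minimal completed tensor algebra over $l=k\times\dots\times k$;
\item $V$ is finite dimensional and lives in degrees $\le 0$;
\item each $H^i(\Gamma)$ is finite dimensional.
\end{itemize}
The main result of \cite{TV} produces a finite model from a non-commutative crepant resolution. By \cite{KY} crepancy may be dropped. This leaves the question of which singularities have a finite model, and of how to find one when no algebra of finite global dimension is given.

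Write $R$ as the completion of an affine variety $X=\Spec R_0$ at its only singular point $o$. A \emph{resolution} of $R$ will be the blow-up $Y\to X$ of an ideal cosupported at $o$, such that $Y$ is smooth and the reduced fibre $E$ has simple normal crossings. Let $E^{(p)}$ be the disjoint union of the $(p+1)$-fold intersections of components of $E$. The connected components of the $E^{(p)}$ are the \emph{strata}.

Our main result is the following (Propositions \ref{necessary} and \ref{translate}, Theorem \ref{sufficient}).
\begin{theorem}\label{main}
Consider the conditions
\begin{enumerate}
\item $\MCM(R)$ has a finite model;
\item $K_j(R[t])=0$ for all $j<0$.
\end{enumerate}
Then (1) implies (2). Assume that $R$ has a resolution all of whose strata have full exceptional collections. Then (1) and (2) are equivalent to each other and to
\begin{enumerate}
\item[(3)] $H^q(Y,\Omega_Y^p(\log E)(-E))=0$ for $q>p$, and the complex
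\begin{equation}\label{weight}
K_0(E^{(0)})\to K_0(E^{(1)})\to K_0(E^{(2)})\to\cdots
\end{equation}
is exact in positive degrees.
\end{enumerate}
\end{theorem}
No grading on $R$ is assumed. In dimension three, condition (3) can be checked topologically (\S\ref{threefolds}).
\begin{proposition}\label{dimthree}
Let $k=\CC$ and $n=3$. Assume that $R$ is a rational singularity with a resolution whose exceptional divisors are rational surfaces, and that its link $L$ has torsion free $H_2(L,\ZZ)$. Then $\MCM(R)$ has a finite model.
\end{proposition}
For instance this applies to the compound Du Val singularity
\[
x^2+y^3+z^5+w^7+yz^3w^5=0,
\]
which is not quasi-homogeneous and has no non-commutative crepant resolution.

One would like (1) and (2) to be equivalent for all $R$. This is false (Example \ref{cubic}). We do not know a necessary and sufficient replacement for the hypothesis on the strata, so the theorem does not subsume the results of \cite{TV,KY}. Our $\Gamma$ is also far less explicit than theirs, and we do not claim that it is Calabi-Yau.

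The proof of $(2)\Rightarrow(1)$ has two parts. In \S\ref{secK} we show that (2) makes $\Perf(Y)$ a retract of the perfect category of an ordinary algebra. In \S\ref{secsheaves} we show that suitable retracts of categories with a silting object acquire a silting object after finitely many exceptional objects are glued on. Such a gluing does not change the quotient by the finite dimensional modules.

\section{Acknowledgement of earlier work}
Besides \cite{TV,KY}, the closest result is due to Hanihara \cite{Ha}. He realizes singularity categories of proper connective DG-algebras as quotients of the above kind, and he studies the truncations $\tau_{\le 0}\REnd(G)$ that we use below. Grothendieck groups were used to obstruct non-commutative resolutions in \cite{DITV}. The relation between $NK$-groups and Du Bois invariants comes from \cite{CHWW}; see also \cite{BPS}.

The idea of turning a $K$-theoretic condition into a retraction, and a retraction into a semi-orthogonal decomposition, is inspired by Efimov's version of Wall's finiteness obstruction \cite{Ef}. The embeddings in \S\ref{embeddings} are variants of the Auslander-type constructions of \cite{KL,Or}. Their quotients are computed with the ring introduced by Land and Tamme \cite{LT}. Lemma \ref{extension} is a converse to silting reduction, proved by the usual approximation argument (compare \cite{IY}).

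\section{Notation and conventions}
A \emph{category} is a small, pretriangulated, idempotent complete DG-category over $k$. Subcategories are thick and quotients are idempotent completed. Functors, tensor products, fibre products and pushouts are taken in the derived sense. We write $\cX(x,y)$ for the complex of morphisms.

A complex is \emph{connective} if $H^{>0}=0$. It is \emph{finite} if its total cohomology is finite dimensional, and \emph{tame} if its cohomology is bounded above and finite dimensional in each degree. A map is \emph{$N$-deep} if its fibre has cohomology in degrees $\le -N$. A functor $f$ is $N$-deep \emph{on} $G$ if $\cX(G,G)\to\cX'(fG,fG)$ is $N$-deep. It is then $(N-c)$-deep on any $x\in\langle G\rangle$, where $c$ depends only on $G$ and $x$.

A category generated by one object is \emph{tame} (resp.\ \emph{proper}) if its morphism complexes are tame (resp.\ finite). We call $\cX$
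\begin{itemize}
\item \emph{silted} if it is tame and has a silting object, so that $\cX=\Perf(A)$ with $A$ tame and connective;
\item \emph{dominated} if there are functors $\cX\xrightarrow{s}\cS\xrightarrow{r}\cX$ with $\cS$ silted and $rs\cong\id$;
\item \emph{regular} if every right module with finite values is representable;
\item \emph{exceptional} if it is proper and has a full exceptional collection.
\end{itemize}
Quotients of regular categories are regular. An exceptional category is silted and regular. It is admissible in any larger category in which the morphism complexes to and from it are finite. \emph{Complementary components} are the two terms of a semi-orthogonal decomposition, in either order.

\section{Preliminaries}
\subsection{Gluing and pushouts}
For a bimodule $\Phi$, let $\Gl(\cX_1,\cX_2;\Phi)$ be the category of triples $(a,b,\varphi)$ with $a\in\cX_1$, $b\in\cX_2$ and $\varphi$ a degree zero cycle in $\Phi(a,b)$. Its morphism complexes are $\cX_1(a,a')\times_{\Phi(a,b')}\cX_2(b,b')$. Every semi-orthogonal decomposition is of this form \cite{KL}. For a subcategory $\cY\subset\cX$ there is a triangle
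\begin{equation}\label{quot}
\cX(-,x')\otimes_\cY\cX(x,-)\to\cX(x,x')\to(\cX/\cY)(x,x').
\end{equation}

\begin{lemmas}\label{pushout}
Let $\cX'$ be the pushout of $\cY\subset\cX$ along $f:\cY\to\cY'$. Then $\cY'\to\cX'$ is fully faithful, $\cX'/\cY'=\cX/\cY$, and
\[
\cX'(x,y')=\cY'(f-,y')\otimes_\cY\cX(x,-),\qquad
\cX'(y',x)=\cX(-,x)\otimes_\cY\cY'(y',f-).
\]
\end{lemmas}
\begin{proof}
On modules we have $D(\cX')=D(\cX)\times_{D(\cY)}D(\cY')$, via restriction. Induction $i_!$ along $\cY\subset\cX$ is fully faithful. Hence the left adjoint of the projection to $D(\cY')$ is $M\mapsto(i_!f^*M,M)$. This gives full faithfulness and the first formula, and the second is dual. The statement about quotients follows from universal properties.
\end{proof}
In particular, if $\cY$ is a component of $\cX$ then $\cX'$ is the gluing along the induced bimodule.

\begin{lemmas}\label{domfacts}
Let $\cX$ be dominated through $\cS=\Perf(A)$, with $A$ tame and connective. Put $G=r(A)$.
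\begin{enumerate}
\item We may replace $A$ by $\tau_{\le0}\cX(G,G)$.
\item If $M,M'$ are tame right and left modules then $M\otimes_\cX M'$ is tame. Its top degree is at most the sum of those of $M(G)$ and $M'(G)$.
\item A tame bimodule between $\cX$ and a silted category has maps to finite bimodules which are arbitrarily deep on given generators.
\end{enumerate}
\end{lemmas}
\begin{proof}
(1) The map $A\to\cX(G,G)$ factors through the truncation. (2) The complex $M\otimes_\cX M'$ is a summand of $Mr\otimes_AM'r$. (3) Use $M\cong Mrs\to(\tau_{\ge-N}Mr)s$.
\end{proof}
By (2) and \eqref{quot}, the pushout in Lemma \ref{pushout} is tame when $\cX$ is tame and $\cY,\cY'$ are dominated.

\subsection{Stably silted categories}
\begin{lemmas}\label{extension}
If $\cX$ is tame and both $\cY$ and $\cX/\cY$ are silted, then $\cX$ is silted.
\end{lemmas}
\begin{proof}
Let $p$ be a silting object of $\cY$. Since $K_{-1}(\cY)=0$ (Lemma \ref{Kfacts}), a silting object of $\cX/\cY$ lifts to some $x\in\cX$ \cite{Th}. Suppose that $\cX(p,x)$ has top degree $d>0$. Replace $x$ by the cone of a map $p^{\oplus a}[-d]\to x$ which is surjective on $H^d\cX(p,-)$. After finitely many steps $\cX(p,x)$ is connective.

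Dually, replacing $x$ by fibres of maps $x\to p^{\oplus a}[d]$ with $d>0$ makes $\cX(x,p)$ connective, and it keeps $\cX(p,x)$ connective. Now $\cX(x,x)$ is connective by \eqref{quot}. So $p\oplus x$ is silting.
\end{proof}
A \emph{stabilization} of $\cX$ is a gluing $\cX^+$ of $\cX$ and an exceptional category $D$ along a finite bimodule. As $D$ is admissible in $\cX^+$, we may place it on either side. We call $\cX$ \emph{stably silted} if it has a silted stabilization. Such a category is dominated.

A stabilization of $\cX/\cY$ pulls back to one of $\cX$, by pulling back the bimodule. In it $\cY$ is completely orthogonal to $D$, and $\cX^+/\cY=(\cX/\cY)^+$.

\begin{lemmas}\label{stably}
\begin{enumerate}
\item If $\cX$ is tame, $\cY$ is silted and $\cX/\cY$ is stably silted, then $\cX$ is stably silted.
\item If $\cX$ and an exceptional category $D$ are complementary components of a stably silted category, then $\cX$ is stably silted.
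\end{enumerate}
\end{lemmas}
\begin{proof}
For (1), pull back a silted stabilization and apply Lemma \ref{extension}.

For (2), we absorb the stabilizing category into $D$. So we may assume that the gluing of $\cX$ and $D$ is silted. Then $\cX$ is dominated. By Lemma \ref{domfacts}(3) we may replace the gluing bimodule by a finite one through a map that is as deep as we like. If the map is deep enough, the image of a silting object is silting.
\end{proof}

\begin{lemmas}\label{component}
A regular dominated category $\cX$ is a component of a silted category.
\end{lemmas}
\begin{proof}
Choose $\cS$ as in Lemma \ref{domfacts}(1). Then $\cS(a,b)\to\cX(ra,rb)$ has finite fibre. Put
\[
\Phi(a,b)=\cS(sra,b)\times_{\cX(ra,rb)}\cS(a,srb).
\]
The category $\cS'=\Gl(\cS,\cS;\Phi)$ is silted by Lemma \ref{extension}. Define $\iota:\cX\to\cS'$ by $\iota y=(sy,sy,(\id,\id))$.

Write $\cS(sy,sy')=H\oplus J$, where $H=\cX(y,y')$ and $J$ is the fibre of $r$. Then $\Phi(sy,sy')=H\oplus J\oplus J$. The two maps from $\cS(sy,sy')$ to it are $f\mapsto(srf,f)$ and $f\mapsto(f,srf)$. In coordinates they are $(h,j)\mapsto(h,0,j)$ and $(h,j)\mapsto(h,j,0)$. Their fibre product is $H$, so $\iota$ is fully faithful.

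For $c\in\cS$ the module $\cS(s-,c)$ differs from $\cX(-,rc)$ by a finite module, so it is representable. For $z\in\cS'$ the module $\cS'(\iota-,z)$ is built from modules of these two kinds. Hence $\iota$ has a right adjoint.
\end{proof}

\begin{lemmas}\label{complement}
Let $\cX,\cX'$ be complementary components of a silted category $\cS$, and let $G$ generate $\cX$. Assume that for every $N$ there are a functor $\cX\to\bar\cX$ and an exceptional category $D\supset\bar\cX$ such that
\begin{enumerate}
\item the functor is $N$-deep on $G$, and the image of $G$ generates $\bar\cX$;
\item if $\bar\cX$ is dominated then $D/\bar\cX$ is stably silted.
\end{enumerate}
Then $\cX'$ is stably silted.
\end{lemmas}
\begin{proof}
Let $\bar\cS$ be the pushout of $\cS$ along $\cX\to\bar\cX$. The gluing bimodule changes by its tensor product with the fibre of $\cX\to\bar\cX$. By Lemma \ref{domfacts}(2), $\bar\cS$ is tame and $\cS\to\bar\cS$ is $(N-c)$-deep on a fixed silting object, with $c$ independent of $N$. For large $N$ we conclude that $\bar\cS$ is silted. Hence $\bar\cX$ is dominated.

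Now push out $\bar\cS$ along $\bar\cX\subset D$. The result is tame and has components $D$ and $\cX'$. By Lemma \ref{pushout} it contains $\bar\cS$ with quotient $D/\bar\cX$. Apply the two parts of Lemma \ref{stably}.
\end{proof}
We also use that a finite connective DG-algebra $A$ is of the form $eA'e$, where $A'$ is finite and connective and $\Perf(A')$ is exceptional. Indeed $A$ has a finite dimensional model in degrees $\le0$ \cite{RS}, and we take for $A'$ its Auslander DG-algebra \cite{Or}. The quotient $\Perf(A')/\Perf(A)$ is silted by \eqref{quot}.

\section{Silting objects for sheaves of algebras}\label{secsheaves}
\subsection{Stratified categories}
Let $B$ be projective over an affine variety, and let $\tilde B\to B$ be finite. Fix finitely many smooth projective subvarieties of $\tilde B$, called \emph{strata}. We assume that they have full exceptional collections, and that the intersection of two strata is a union of strata.

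A \emph{$B$-category} is a $\Perf(B)$-linear category, finitely generated as such, whose internal Hom's $\sHom(x,y)$ are bounded above with coherent cohomology. An \emph{algebra} is a connective algebra object of $D_{qc}(B)$ with coherent cohomology. It is \emph{bounded} if its cohomology is. The algebra $\sEnd(x)$ is a \emph{corner} of $\sEnd(x\oplus z)$. Formula \eqref{quot} and Lemma \ref{pushout} hold for internal Hom's.

For $j\ge1$, an algebra $\cO$ is \emph{$j$-basic} if $H^0\cO=\cO_W$ for a stratum $W$ and $H^i\cO=0$ for $-j<i<0$. For $j\le0$ it is $j$-basic if either it is $1$-basic, or $H^0\cO=\cO_Z$ for a closed subscheme $Z\subset\tilde B$ whose support is a union of strata of dimension $\le-j$. Thus $(j+1)$-basic implies $j$-basic.

A $B$-category $\cX$ is \emph{$j$-stratified over $\cY$} if it is generated by $\cY$ and objects $x_1,\dots,x_t$ such that $\sEnd(x_i)$, computed in $\cX/\langle\cY,x_1,\dots,x_{i-1}\rangle$, is $j$-basic. If $\cY=0$ we say that $\cX$ is $j$-stratified. In that case its internal Hom's are supported on the image of the strata, so $\cX$ is tame.

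\begin{lemmas}\label{corner}
If $\cX$ is $j$-stratified over $\Perf(\cO)$ for an algebra $\cO$, then the $x_i$ may be chosen so that $\sEnd(\cO\oplus x_1\oplus\dots\oplus x_t)$ is connective.
\end{lemmas}
\begin{proof}
Repeat the proof of Lemma \ref{extension} with $p=\cO\oplus x_1\oplus\dots\oplus x_{i-1}$ and $x=x_i$, using twists of $p$. The required maps exist by Serre's theorems. Indeed, the top cohomology sheaf, in degree $d$, of a bounded above coherent complex is hit by a map from $\cO_B(-m)^{\oplus a}[-d]$ for $m\gg0$.
\end{proof}
We always choose the $x_i$ in this way. For $\cY=0$ we then call $\sEnd(\bigoplus x_i)$ a \emph{$j$-stratified algebra}. By \eqref{quot}, the cohomology in degrees $\ge-N$ of the successive quotients depends only on $\tau_{\ge-N}$ of the algebra. So truncating far enough preserves stratifications.

\subsection{Embeddings}\label{embeddings}
We need two constructions. First, let $\cO=e\cD e$ be a corner of a bounded algebra, and let $M$ be a bounded coherent $\cO$-module. For $N\gg0$,
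\begin{equation}\label{extend}
\tau_{\ge-N}(M\otimes_\cO e\cD)
\end{equation}
is a bounded coherent $\cD$-module restricting to $M$. It maps to any given such extension of $M$. The same applies to bimodules. As in \cite[Lemma 5.1.3]{TV}, it follows that $D^b(\coh\cD)\to D^b(\coh\cO)$ is a quotient functor.

Second, let $\cO\to\cO_1$ and $\cO\to\cO_2$ be maps of algebras. Let $\cO_2\otimes_\cO\cO_1\to\Phi$ be a bimodule map such that $\cO=\cO_1\times_\Phi\cO_2$. The object $(\cO_1,\cO_2,1)$ of $\Gl(\Perf\cO_1,\Perf\cO_2;\Phi)$ has endomorphism algebra $\cO$, so the gluing contains $\Perf(\cO)$. In the quotient the generators of the two components agree up to shift. By \eqref{quot} their endomorphism algebra is
\begin{equation}\label{odot}
\cone\bigl(\cO_1\otimes_\cO\fib(\cO\to\cO_2)\to\cO_1\bigr)\cong
\cone\bigl(\fib(\cO\to\cO_1)\otimes_\cO\cO_2\to\cO_2\bigr).
\end{equation}

Call $\cO$ \emph{$j$-resolvable} if it is a corner of a bounded algebra $\cD$ such that $\Perf(\cD)$ is $j$-stratified over $\Perf(\cO)$ and has a $B$-linear semi-orthogonal decomposition into categories $\Perf(W)$, with $W$ a stratum. Then $\Perf(\cD)$ is exceptional.

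\begin{lemmas}\label{glueres}
Let $\cO_1,\cO_2$ be $j$-resolvable. If their gluing along a bounded coherent bimodule is $j$-stratified over $\Perf(\cO)$, then $\cO$ is $j$-resolvable.
\end{lemmas}
\begin{proof}
Let $\cD_i$ resolve $\cO_i$, and extend the bimodule by \eqref{extend}. The gluing of $\cD_1$ and $\cD_2$ contains that of $\cO_1$ and $\cO_2$. The quotient is filtered by the categories $\Perf(\cD_i)/\Perf(\cO_i)$. So the larger gluing is $j$-stratified over $\Perf(\cO)$. Now apply Lemma \ref{corner}.
\end{proof}

\begin{propositions}\label{resolve}
A bounded $j$-stratified algebra $\cO$ is $(j+1)$-resolvable.
\end{propositions}
\begin{proof}
Assume first that $\cO$ is $j$-basic, with $H^0\cO=\cO_Z$. If $\cO=\cO_W$ for a stratum $W$, there is nothing to prove.

Suppose that $\cO=\cO_Z$ with $Z$ reduced and reducible. Write $Z=Z'\cup W$, where $W$ is a component and $Z'$ is the union of the others. Then $\cO_Z=\cO_{Z'}\times_{\cO_{Z'\cap W}}\cO_W$. The algebra \eqref{odot} has $H^0=\cO_{Z'\cap W}$, so it is $(j+1)$-basic or zero. We conclude by Lemma \ref{glueres} and induction on the number of components.

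Otherwise let $-p$ be the lowest degree of $\cO$. Let $N=H^{-p}\cO$ if $p>0$, and let $N$ be the nilradical if $p=0$. Multiplying on the left by the ideals of the components of $Z_{\mathrm{red}}$ gives a finite filtration of $N$ by sub-bimodules. Its last nonzero term $M$ is a left $\cO_W$-module for some stratum $W\subset Z$. Put
\[
\cO_1=\cO/M[p],\qquad \cO_2=\cO_W,\qquad \Phi=\tau_{\ge-p-1}(\cO_W\otimes_\cO\cO_1).
\]
The map $M[p]\to\cO_W$ vanishes on cohomology. Hence $\Phi$ is an extension of $\cO_W$ and $M[p+1]$, and $\cO=\cO_1\times_\Phi\cO_2$. The algebra \eqref{odot} is $\cone(M[p]\otimes_\cO\cO_W\to\cO_W)$, which is $(p+1)$-basic. Since $p\ge j$, it is $(j+1)$-basic. We conclude by Lemma \ref{glueres} and induction on $p$ and on the length of the filtration.

Now let $\cO=\sEnd(x_1\oplus\dots\oplus x_t)$ be general. By induction on $i$ we construct a bounded algebra $\cE=\sEnd(x_1\oplus\dots\oplus x_t\oplus z)$ with corner $\cO$ such that
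\begin{enumerate}
\item $\Perf(\cE)$ is $(j+1)$-stratified over $\Perf(\cO)$ by summands of $z$;
\item $\Perf(\cD_i)$ decomposes into strata, where $\cD_i=\sEnd(x_1\oplus\dots\oplus x_i\oplus z)$;
\item $\Perf(\cE)$ is $j$-stratified over $\Perf(\cD_i)$ by $x_{i+1},\dots,x_t$.
\end{enumerate}
For $i=0$ take $z=0$. The case $i=t$ is the proposition.

Given $\cE$, put $\cE'=\sEnd(x_1\oplus\dots\oplus x_{i+1}\oplus z)$. The exceptional category $\Perf(\cD_i)$ is admissible in the proper category $\Perf(\cE')$. Its complement is given by a bounded $j$-basic algebra. By the first part and Lemma \ref{glueres}, $\cE'$ is $(j+1)$-resolvable, say by $\cD_{i+1}$.

Form the pushout of $\Perf(\cE)$ and $\Perf(\cD_{i+1})$ over $\Perf(\cE')$. By Lemma \ref{pushout} it is given by an algebra with corners $\cE$ and $\cD_{i+1}$ which satisfies (1)--(3) for $i+1$. Truncating far enough makes this algebra bounded, and preserves these two corners and the stratifications.
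\end{proof}

\begin{propositions}\label{domquot}
Let $\cD$ resolve $\cO$. If $\Perf(\cO)$ is dominated then so is $\cQ=\Perf(\cD)/\Perf(\cO)$.
\end{propositions}
\begin{proof}
By Lemma \ref{domfacts}(1), $\Perf(\cO)$ is a retract of $\Perf(A)$ with $A$ finite and connective. Choose $A=eA'e$ as after Lemma \ref{complement}. Put $D=\Perf(\cD)$ and $D'=\Perf(A')$.

An exceptional category is the category of finite modules over a finite connective algebra $C$. Functors to it from $\Perf(\cO)$ are bounded coherent $\cO$-$C$-bimodules, and similarly for $\cD$, $A$ and $A'$. So by \eqref{extend}, $s$ and $r$ extend to functors $u:D\to D'$ and $v:D'\to D$. Both $vu$ and $\id_D$ extend the inclusion of $\Perf(\cO)$. Hence there are a functor $w:D\to D$ and maps $vu\leftarrow w\to\id_D$ whose cones vanish on $\Perf(\cO)$.

All these functors descend to $\cQ$. There $vu$ factors through the silted category $D'/\Perf(A)$, and the two cones factor through the silted category $D$.

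It remains to note that the endofunctors of $\cQ$ which factor through a silted category are closed under cones. Given $\varphi:r_1s_1\to r_2s_2$, its cone factors through $\Gl(\cS_1,\cS_2;\cQ(r_1-,r_2-))$, by $y\mapsto(s_1y,s_2y,\varphi_y)$ and $(a,b,\psi)\mapsto\cone\psi$. This gluing is silted by Lemma \ref{extension}. Thus $\id_\cQ$ factors through a silted category.
\end{proof}

\subsection{Dominated categories are stably silted}
\begin{theorems}\label{key}
A $j$-stratified category $\cX$ which is regular and dominated is stably silted.
\end{theorems}
\begin{proof}
We use descending induction on $j$. We first show that for $j\gg0$ every $j$-stratified category is silted. By Lemma \ref{extension} it suffices to treat $\Perf(\cO)$ with $\cO$ $j$-basic and $H^0\cO=\cO_W$.

Let $G\in\Perf(\cO)$ be induced from a fixed vector bundle which generates $\Perf(B)$. Then $\Perf(\cO)\to\Perf(W)$ is $(j-\dim B)$-deep on $G$. A silting object of $\Perf(W)$ is obtained from the image of $G$ by finitely many shifts, cones and summands. Conversely, the image of $G$ is obtained from the silting object in this way. If $j$ is large compared with these two fixed constructions, all morphisms and idempotents in them lift uniquely, step by step. This yields a silting object of $\Perf(\cO)$. As there are finitely many strata, one bound on $j$ works for all of them.

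For the induction step write $\cX=\Perf(\cO)$ with $\cO$ a $j$-stratified algebra. By Lemma \ref{component}, $\cX$ has a complement $\cX'$ in a silted category $\cS$. For $N\gg0$ the algebra $\bar\cO=\tau_{\ge-N}\cO$ is $j$-stratified, so Proposition \ref{resolve} gives a resolution $\cD$ of it. The quotient $\Perf(\cD)/\Perf(\bar\cO)$ is regular and $(j+1)$-stratified. If $\Perf(\bar\cO)$ is dominated then so is this quotient, by Proposition \ref{domquot}, and it is stably silted by induction. Lemma \ref{complement} now shows that $\cX'$ is stably silted.

Let $\Perf(A)$, with $A$ tame and connective, be a stabilization of $\cX'=\cS/\cX$. Its pullback to $\cS$ is silted by Lemma \ref{extension}, and has complementary components $\Perf(A)$ and $\cX$. Each $\tau_{\ge-N}A$ is finite, so its perfect category embeds in an exceptional category with silted quotient. A second application of Lemma \ref{complement}, with the roles exchanged, shows that $\cX$ is stably silted.
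\end{proof}

\section{Negative $K$-theory}\label{secK}
\subsection{Necessity}
We use non-connective $K$-theory, and write $K(\cC[t])=K(\cC)\oplus NK(\cC)$.
\begin{lemmas}\label{Kfacts}
\begin{enumerate}
\item Let $A$ be connective with $H^0A$ finite dimensional. Then $K_j(A)=0$ for $j<0$ and $NK_j(A)=0$ for $j\le0$. The group $K_0(A)$ is free on the indecomposable projectives.
\item If $\cC$ has a bounded $t$-structure then $K_{-1}(\cC)=0$ and $NK_j(\cC)=0$ for $j\ge0$. If the heart is noetherian then $K_j(\cC)=0$ for $j<0$, and $NK(\cC)=0$.
\end{enumerate}
\end{lemmas}
\begin{proof}
(1) In degrees $\le0$, the $K$-theory of a connective algebra depends only on $H^0$ modulo nilpotent ideals \cite{BGT}.

(2) The statements about $K_j$ are the main results of \cite{AGH}. Let $\Nil(\cC)=\Perf_{\{0\}}(\AA^1)\otimes\cC$ be the category of objects with a nilpotent endomorphism. It inherits a bounded $t$-structure, with noetherian heart if $\cC$ has one. Localization on $\PP^1$ gives $K(\Nil\cC)=K(\cC)\oplus NK(\cC)[-1]$. The second summand vanishes in degrees $\ge0$ by the theorem of the heart \cite{Ba} and d\'evissage. In the negative degrees concerned it vanishes by \cite{AGH}.
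\end{proof}
The category $\MCM(R)$ is idempotent complete. It equals $D^b(\operatorname{mod}S)/\Perf(S)$ both for $S=R$ and, with our convention on quotients, for $S=R_0$ \cite[Prop.~A.1]{KMV}. So the lemma gives $K_{-1}(R)=0$ and, for both choices of $S$,
\begin{equation}\label{shift}
NK_j(S)=NK_{j+1}(\MCM(R))\ \text{ for all }j,\qquad K_j(S)=K_{j+1}(\MCM(R))\ \text{ for }j\le-2.
\end{equation}
Hence condition (2) of Theorem \ref{main} is equivalent to
\begin{equation}\label{cond}
NK_j(X)=0\ \text{ for }j<0,\qquad K_j(X)=0\ \text{ for }j\le-2.
\end{equation}
\begin{propositions}\label{necessary}
If $\MCM(R)$ has a finite model then \eqref{cond} holds and $K_0(\MCM(R))$ is finitely generated.
\end{propositions}
\begin{proof}
The category $\langle(S_i)_i\rangle$ has a bounded $t$-structure whose heart is a length category. By Lemma \ref{Kfacts} and localization, $K_j(\MCM(R))=0$ for $j<0$, $NK_j(\MCM(R))=0$ for $j\le0$, and $K_0(\Gamma)\to K_0(\MCM(R))$ is surjective. Now use \eqref{shift}.
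\end{proof}

\subsection{The motive of the resolution}
Write $[\cC]$ for the localizing motive of $\cC$ over $k$ \cite{BGT}, and put $\one=[k]$. Localizing invariants which commute with filtered colimits extend to motives, and $K$ is corepresented by $\one$. Hochschild and cyclic homology are taken over $\QQ$.

Periodic cyclic homology is $\AA^1$-invariant, and the $\AA^1$-localization of $HC$ is zero. So the Chern character induces a natural map $\fib(K\to KH)\to HC[1]$ (compare \cite{We}). Let $F$ be its fibre. Both $KH$ and $F$ commute with filtered colimits. Both are truncating, $F$ by Goodwillie's theorem \cite{Go}. Hence they are nil-invariant and satisfy cdh descent \cite{LT}.

Call a motive $M$ \emph{nil} if $KH$ and $F$ vanish on $[W]\otimes M$ for all smooth varieties $W$. For such $M$,
\[
K([W]\otimes M)=HC([W]\otimes M)[1],\qquad NK(M)=HH(M)[1]\otimes_\QQ t\QQ[t].
\]
The second formula is the case $W=\AA^1$ of the first, because the reduced mixed complex of $\QQ[t]$ is free. Using the K\"unneth formula for $HH$, we get two facts about a nil motive $M$.
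\begin{itemize}
\item[(a)] If $NK_j(M)=0$ for $j\le0$, then $K_j(M)=0$ for $j\le0$.
\item[(b)] If $NK(M)=0$, then $K([W]\otimes M)=0$ for all smooth $W$.
\end{itemize}

Fix a resolution $Y$, and put
\[
M_Y=\cone([X]\to[Y]),\qquad P=\cone(\one\to\Tot[E^{(\bullet)}]).
\]
By cdh descent, the restriction map $M_Y\to P$ has nil fibre $M'$. As $P$ is built from smooth varieties, $NK_j(M')=NK_j(M_Y)=NK_{j-1}(X)$. If $NK_j(X)=0$ for $j<0$, then (a) gives
\begin{equation}\label{KP}
K_0(M_Y)=K_0(P),\qquad K_{j-1}(X)=K_j(M_Y)=K_j(P)\ \text{ for }j<0.
\end{equation}

\begin{propositions}\label{translate}
Assume that the strata have full exceptional collections. Then conditions (2) and (3) of Theorem \ref{main} are equivalent, and they imply $P\cong\one^{\oplus s}$ for some $s$.
\end{propositions}
\begin{proof}
By \cite[Theorem 0.3]{CHWW}, $NK_j(X)=0$ for all $j<0$ if and only if $H^q_{\mathrm{cdh}}(X,\Omega^p_{/\QQ})=0$ for all $q>p$. The sheaf $\Omega^p_{/\QQ}$ is filtered by the sheaves $\Omega^a_{k/\QQ}\otimes\Omega^{p-a}_{/k}$. By induction on $p$ we may therefore replace $\QQ$ by $k$ in this condition. For $q>0$, cdh descent gives $H^q_{\mathrm{cdh}}(X,\Omega^p_{/k})=H^q(Y,\Omega^p_Y(\log E)(-E))$.

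Assume that these groups vanish for $q>p$. We have $[E^{(p)}]=K_0(E^{(p)})\otimes\one$, so $P$ may be viewed as a perfect module over the connective ring spectrum $K(k)$. Its base change to $\pi_0K(k)=\ZZ$ is the complex \eqref{weight}, divided by the direct summand $\ZZ$ in degree zero. So $K(P)$ is connective if and only if \eqref{weight} is exact in positive degrees. In that case the base change is free and concentrated in degree zero, so $P$ is free. Now use \eqref{KP} and \eqref{cond}.
\end{proof}

\subsection{A retraction}
\begin{propositions}\label{section}
Assume that the strata have full exceptional collections and that \eqref{cond} holds. Then there is a vector bundle $G$ on $Y$ such that, with $A=\End_Y(G)$, the functor $-\otimes_AG:\Perf(A)\to\Perf(Y)$ has a section $s$.
\end{propositions}
\begin{proof}
Let $\cV$ be the additive category of vector bundles on $Y$. There is an exact sequence of $R_0$-linear categories
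\[
\Ac\to K^b(\cV)\to\Perf(Y).
\]
The category $\Ac$ of acyclic complexes is supported at $o$, and it has a bounded $t$-structure \cite{Ne}. The main point is that
\begin{equation}\label{obstruction}
K_{-1}(\Perf_E(Y)\otimes\Ac)=0.
\end{equation}

Put $\cC=K^b(\cV)/\langle\cO_Y\rangle$. Since $\End(\cO_Y)=R_0$, there is a triangle $[\Ac]\to[\cC]\to M_Y$. The category $\cC$ is a filtered union of perfect categories of connective algebras with finite dimensional $H^0$, each a corner of the later ones. Hence $K_0(\cC)$ is free, the cone of $K_0(\cC)\otimes\one\to[\cC]$ is nil, and $NK_j(\cC)=0$ for $j\le0$. It follows from the triangle and \eqref{cond} that $NK_j(\Ac)=0$ for $j<0$. Together with Lemma \ref{Kfacts}(2) this gives $NK(\Ac)=0$.

By Proposition \ref{translate} and \eqref{KP} we have $K_0(M_Y)=\ZZ^s$. Since $K_{-1}(\Ac)=0$, the map $K_0(\cC)\to\ZZ^s$ is onto. Write $K_0(\cC)=\Lambda\oplus\ZZ^s$, with $\Lambda$ its kernel. Then $\Lambda\otimes\one\to[\cC]$ lifts to $[\Ac]$. The cone $M$ of this lift is the fibre of the middle arrow in
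\[
\one^{\oplus s}\to[\cC]/(\Lambda\otimes\one)\to M_Y\to P.
\]
The outer arrows have nil cones and the composition is an isomorphism. So $M$ is nil, and $NK(M)=NK(\Ac)=0$. By (b), applied to $Y$ and to $Y\setminus E$, we get $K([\Perf_E(Y)]\otimes M)=0$. Hence $K(\Perf_E(Y)\otimes\Ac)$ is a sum of copies of $K(\Perf_E(Y))=K(D^b(\coh E))$. This proves \eqref{obstruction}.

For an $R_0$-linear category $\cC'$, let $\cB(\cC')\subset\Perf(Y)\otimes\cC'$ consist of the objects supported on the diagonal $\Delta$ of $X\times X$. Thus
\[
\cB(\cC')=(\Perf(Y)\otimes\cC')\otimes_{R_0\otimes R_0}\Perf_\Delta(X\times X),
\]
so $\cB$ preserves exact sequences and filtered colimits. We have $\cB(\Ac)=\Perf_E(Y)\otimes\Ac$. By \eqref{obstruction} and \cite{Th}, the structure sheaf of the diagonal of $Y$, which lies in $\cB(\Perf Y)$, lifts to $\cB(K^b(\cV))$. The lift lies in $\cB(\Perf A)$ for some $G$.

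This kernel defines a functor $s:\Perf(Y)\to D(A)$ with $s(-)\otimes_AG\cong\id$. It remains to see that $s$ takes perfect values. The category $\cB(\Perf A)$ is generated by the objects $(y'\boxtimes A)\otimes\kappa$, where $\kappa$ is a Koszul complex on equations for $\Delta$. Such a kernel sends $y$ to $C\otimes_{R_0}A$, where $C$ is the direct image of $(R\Gamma(y\otimes y')\boxtimes R_0)\otimes\kappa$ on the second factor. The complex $C$ is coherent, because the support lies in $\Delta$, and it has finite Tor-dimension. So it is perfect.
\end{proof}

\section{Stable categories of Cohen-Macaulay modules}
\subsection{General results}
\begin{theorems}\label{sufficient}
Assume that $R$ has a resolution whose strata have full exceptional collections, and that \eqref{cond} holds. Then $\MCM(R)$ has a finite model.
\end{theorems}
\begin{proof}
\emph{Step 1: a partial resolution.} Let $Y$ be the blow-up of $\mathfrak a$, and put $\cO_Y(1)=\mathfrak a\cO_Y$. Since $\dim E=n-1$, general elements $f_1,\dots,f_n\in\mathfrak a$ generate $\cO_Y(1)$ along $E$. After shrinking $X$ they generate it everywhere, and they form a regular sequence. Let $B$ be the blow-up of $(f_1,\dots,f_n)$. Then $Y\to B$ is finite and is an isomorphism away from $o$. The reduced fibre of $B$ over $o$ is $\PP^{n-1}$.

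The scheme $B$ is the Tor-independent base change of the blow-up of $\AA^n$ at the origin. Hence $B\to X$ has finite Tor-dimension and $R\Gamma(\cO_B)=R_0$. Moreover $\bigoplus_{i=0}^{n-1}\cO_B(i)$ generates $\Perf(B)$ and has no positive self-extensions. We use \S\ref{secsheaves} with $\tilde B=Y\sqcup B$. The strata are those of $E$, together with $\PP^{n-1}$.

For $m\gg0$ the ideal $I=\cO_Y(m)$ lies in $\cO_B$. It defines subschemes $Z_m\subset Y$ and $Z'\subset B$, and $\cO_B=\cO_Y\times_{\cO_{Z_m}}\cO_{Z'}$. By Serre vanishing $\Perf(Z')$ is silted. The algebra \eqref{odot} of this fibre product is
\[
\cO^\odot=\cone(\cO_Y\otimes_{\cO_B}I\to\cO_Y).
\]
We have $H^0\cO^\odot=\cO_{Z_m}$. For $i>0$ we have $H^{-i}\cO^\odot=\mathcal N_i(m)$, where $\mathcal N_i$ is a coherent $\cO_Y$-bimodule, supported over $o$ and independent of $m$.

\medskip
\emph{Step 2: $\Perf(\cO^\odot)$ is dominated for suitable $m$.} Take $G$ and $s$ from Proposition \ref{section}. Choose $m_0>0$ with $H^{>0}(Y,\sEnd(G)(i))=0$ for $i\ge m_0$. Put $Z=Z_{m_0}$, $\bar G=G|_Z$ and $\bar A=\End_Z(\bar G)$. Below, $m$ is a large multiple of $m_0$.

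The functor $s(-)\otimes_A\bar A$ has finite values. So its kernel is a bounded coherent complex of $\cO_Y\otimes\bar A$-modules supported on $E$. The derived category of such complexes is the colimit of those on the thickenings $Z_m$, and the same holds on $Y\times Z$. Hence for large $m$ the functor factors through some $\bar s:\Perf(Z_m)\to\Perf(\bar A)$, and $\bar s(-)\otimes_{\bar A}\bar G$ is isomorphic to restriction to $Z$. Put
\[
\cP=\Perf(\cO^\odot)\times_{\Perf(Z)}\Perf(\bar A).
\]
Then $\bar s$ gives a section of $\cP\to\Perf(\cO^\odot)$. It suffices to show that $g=(G\otimes_{\cO_Y}\cO^\odot,\bar A)$ is a silting object of $\cP$.

The fibre of $\cO^\odot\to\cO_Z$ has a filtration, refining the Postnikov filtration, whose terms are shifts $\mathcal M[i]$ of $\cO_Z$-bimodules. For $i=0$ these are the quotients $\cO_Y(am_0)/\cO_Y((a+1)m_0)$ with $a\ge1$. For $i>0$ they are the $m$-th twists of fixed subquotients of $\mathcal N_i$. Each complex $\RHom_Z(\bar G,\bar G\otimes\mathcal M)[i]$ is connective. For $i=0$ this follows from the choice of $m_0$, for $0<i<n$ from Serre vanishing, and for $i\ge n$ from $\dim Z<n$.

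Let $(y,c)\in\cP$, where $c$ is a bounded complex of projectives in degrees $\le d$. Then $y|_Z=c\otimes_{\bar A}\bar G$. By the previous paragraph, the fibre of $\cP(g,(y,c))\to c$ is tame and lies in degrees $\le d$. In particular $\cP(g,g)$ is tame and connective, and its $H^0$ maps onto $\bar A$.

By lifting idempotents, the projective module $c^d$ is the image of a summand $g'$ of a sum of copies of $g$. The inclusion $c^d[-d]\to c$ lifts to $g'[-d]\to(y,c)$, and taking the cone shortens $c$. We eventually reach $c=0$. Then $y|_Z=0$, so $y=0$ by Nakayama's lemma. Thus $g$ generates $\cP$.

\medskip
\emph{Step 3: a stably silted category.} By Proposition \ref{resolve}, $\cO_{Z'}$ has a resolution $\cD_0$. The quotient $\cQ_0=\Perf(\cD_0)/\Perf(Z')$ is stratified and regular, and it is dominated by Proposition \ref{domquot}. By Theorem \ref{key} it is stably silted.

Extend the bimodule $\cO_{Z_m}$ by \eqref{extend}, and let $\cT$ be the resulting gluing of $\Perf(Y)$ and $\Perf(\cD_0)$. It contains $\Perf(B)$. The quotient $\cQ=\cT/\Perf(B)$ contains $\Perf(\cO^\odot)$, with quotient $\cQ_0$. So $\cT$ is $(1-n)$-stratified over $\Perf(B)$. By Lemma \ref{corner}, $\cT=\Perf(\cD)$ for a bounded algebra $\cD$ with corner $\cO_B$.

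The components of $\cT$ are perfect categories of smooth varieties which are projective over $X$. Hence every bounded coherent $\cD$-module is perfect, that is, $\cT=D^b(\coh\cD)$. In particular $\cT$ and its quotients are regular.

Push out $\cQ$ along the section $\Perf(\cO^\odot)\to\cP$. The pushout is tame and contains $\cP$ with quotient $\cQ_0$. So it is stably silted by Lemma \ref{stably}(1). It retracts onto $\cQ$, so $\cQ$ is dominated. By Theorem \ref{key}, $\cQ$ is stably silted.

Now put $\cX=\cT/\langle\cO_B\rangle$. Away from $o$, the object $\cO_B$ generates $\cT$, so $\cX$ is tame by \eqref{quot}. It contains the silted category $\Perf(B)/\langle\cO_B\rangle$, with quotient $\cQ$. By Lemma \ref{stably}(1), $\cX$ has a stabilization $\Perf(\Gamma)$ with $\Gamma$ tame and connective. We may take $H^0\Gamma$ to be basic. Since $\cX$ is regular, so is $\Perf(\Gamma)$.

\medskip
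\emph{Step 4: $\Gamma$ is a finite model.} The functor $\cT(\cO_B,-)$ is the composition
\[
D^b(\coh\cD)\to D^b(\coh B)\to D^b(\operatorname{mod}R_0).
\]
The first arrow is a quotient functor by \eqref{extend}. So is the second, because it has a fully faithful left adjoint. The composition sends $\cO_B$ to $R_0$.

Its kernel $\cO_B^\perp$ consists of objects supported over $o$. These represent finite $\cX$-modules. Conversely, as $\cT$ is regular, every finite $\cX$-module arises in this way. Writing $\cX_f$ for the subcategory of finite modules, we obtain
\[
\cX/\cX_f=\cT/\langle\cO_B,\cO_B^\perp\rangle=D^b(\operatorname{mod}R_0)/\Perf(R_0)=\MCM(R).
\]
A stabilization only adds finite modules, so this also equals $\Perf(\Gamma)/\langle(S_i)_i\rangle$. No idempotent completion is needed in the last quotient, by Lemma \ref{Kfacts}(2).

Finally, the $S_i$ are perfect, so $\Gamma^!=\REnd_\Gamma(\bigoplus S_i)$ is finite. Its cohomology lies in degrees $\ge0$, with $H^0=l$. A tame connective DG-algebra is quasi-isomorphic to its double Koszul dual \cite[Theorem 4.14]{Fu}. Compute the latter as the dual bar construction of a minimal $A_\infty$-model of $\Gamma^!$. This gives $\Gamma\cong(T_lV,d)$, where $V$ is the dual of $H^{>0}(\Gamma^!)[1]$. So $V$ is finite dimensional and lives in degrees $\le0$.
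\end{proof}

\subsection{Application to threefolds}\label{threefolds}
\begin{proof}[Proof of Proposition \ref{dimthree}]
We use the Hodge theory of isolated singularities from \cite{St1,St2}. Put $b^{p,q}=\dim H^q(Y,\Omega^p_Y(\log E)(-E))$. Since $R$ is rational, $b^{0,q}=0$ and $H^q(E,\cO_E)=0$ for $q>0$. So the weight one part of $H^2(E,\QQ)$ vanishes. This part is $H^1(E^{(1)},\QQ)$, because the components of $E$ are rational. Thus the double curves are rational, and all strata have full exceptional collections.

We have $b^{p,q}=0$ for $p+q>3$. The complex $\Omega^\bullet_Y(\log E)(-E)$ has no hypercohomology on a small neighbourhood of $E$. Its spectral sequence gives $b^{1,2}\le b^{0,2}=0$. Hence $b^{p,q}=0$ for $q>p$.

The complex \eqref{weight} is filtered by the complexes $H^{2i}(E^{(\bullet)},\ZZ)$. For $i=0$ we get the cochains of the dual complex, which is contractible since $R$ is canonical \cite{dFKX}. For $i=2$ there is nothing in positive degrees. For $i=1$ the only cohomology in positive degree is
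\[
C=\operatorname{coker}\bigl(H^2(E^{(0)},\ZZ)\to H^2(E^{(1)},\ZZ)\bigr)=H^3(E,\ZZ).
\]
As $H^3(E,\QQ)$ is pure of weight $3$, the group $C$ is finite. As $H^4(E,\ZZ)$ is free, it follows that $H_3(E,\ZZ)=0$. The long exact sequence of a neighbourhood of $E$ relative to its boundary then embeds $C$ in $H^3(L,\ZZ)=H_2(L,\ZZ)$. So $C=0$, and condition (3) of Theorem \ref{main} holds.
\end{proof}

\begin{examples}
Let $a_1,\dots,a_4\ge2$ be pairwise coprime, with $\sum1/a_i>1$. Give $x_i$ the weight $1/a_i$, and let
\[
R=\CC[[x_1,\dots,x_4]]/(x_1^{a_1}+\dots+x_4^{a_4}+h),
\]
where $h$ is any polynomial all of whose terms have weight $>1$. Then $R$ is rational and its link is an integral homology sphere \cite{Br}. So $R$ is factorial, and it has no non-commutative crepant resolution by \cite{Da}.

Take a toric resolution given by a projective regular subdivision of the dual Newton fan which leaves the coordinate cones intact. Each exceptional divisor is birational to a hypersurface $\sum_{i\in J}x_i^{a_i}=0$ in a three dimensional torus. By coprimality the ratios $x_i^{a_i}/x_j^{a_j}$, for fixed $j\in J$ and $i\in J\setminus\{j\}$, are part of a coordinate system on this torus. So the hypersurface is rational, and $\MCM(R)$ has a finite model.

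In the example of the introduction, $h=yz^3w^5$ spans the socle of the Jacobian algebra. By the Euler relation the equation does not lie in its Jacobian ideal, so it is not quasi-homogeneous.
\end{examples}

\subsection{The hypothesis on the strata}
\begin{examples}\label{cubic}
Let $W$ be a smooth complex cubic threefold and let $R_0=\bigoplus_iH^0(W,\cO(2i))$ be its anticanonical ring. It is Gorenstein, and blowing up the vertex gives a resolution with $E=W$.

For $m\ge2$ and $q>p$ we have $H^q(W,\Omega^p_W(m))=0$. Indeed, by the Kodaira-Nakano theorem only $(p,q)=(1,2)$ needs checking, and that group is dual to the part of degree $1-m$ of the Jacobian ring. Hence $H^q(Y,\Omega_Y^p(\log E)(-E))=0$ for $q>p$. The first paragraph of the proof of Proposition \ref{translate} and formula \eqref{KP} do not use exceptional collections. They show that \eqref{cond} holds.

On the other hand, $K_0(\MCM(R))$ contains $G_0(R_0)/\ZZ[R_0]$ by \cite{Th}. The latter group maps onto the quotient of $K_0(W)$ by $\ZZ[\cO_W]+(1-[\cO(2)])K_0(W)$. The classes of algebraically trivial curves form an uncountable subgroup of $K_0(W)$, by the intermediate Jacobian, with finitely generated quotient. They are killed by $1-[\cO(2)]$, since $CH_0(W)=\ZZ$. So $K_0(\MCM(R))$ is uncountable. By Proposition \ref{necessary} there is no finite model.
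\end{examples}

\begin{thebibliography}{99}
\bibitem{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem{Ba} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. 151 (2015).
\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
\bibitem{Br} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).
\bibitem{BPS} A.~Burke, M.~Popa and W.~Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.
\bibitem{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).
\bibitem{Da} H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010).
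\bibitem{DITV} H.~Dao, O.~Iyama, R.~Takahashi and C.~Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. 9 (2015).
\bibitem{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem{TV} L.~de Thanhoffer de V\"olcsey and M.~Van den Bergh, \emph{Explicit models for some stable categories of maximal Cohen-Macaulay modules}, Math. Res. Lett. 23 (2016).
\bibitem{Ef} A.~Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint.
\bibitem{Fu} R.~Fushimi, \emph{Contravariant Koszul duality between non-positive and positive dg algebras}, arXiv:2409.08842.
\bibitem{Go} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
\bibitem{Ha} N.~Hanihara, \emph{Truncation of dg categories and connective resolutions}, arXiv:2610.08218.
\bibitem{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
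\bibitem{KY} M.~Kalck and D.~Yang, \emph{Relative singularity categories II: DG models}, arXiv:1803.08192.
\bibitem{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).
\bibitem{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).
\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem{Ne} A.~Neeman, \emph{A counterexample to vanishing conjectures for negative $K$-theory}, Invent. Math. 225 (2021).
\bibitem{Or} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020).
\bibitem{RS} T.~Raedschelders and G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, Eur. J. Math. 8 (2022).
\bibitem{St1} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40 (1983).
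\bibitem{St2} J.~Steenbrink, \emph{Du Bois invariants of isolated complete intersection singularities}, Ann. Inst. Fourier 47 (1997).
\bibitem{Th} R.~Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).
\bibitem{We} C.~Weibel, \emph{Nil $K$-theory maps to cyclic homology}, Trans. Amer. Math. Soc. 303 (1987).
\end{thebibliography}
\end{document}
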